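# A short proof of Crawford's theorem on harmonic two-spheres in $\mathbb{CP}^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crawford's theorem says that the harmonic maps $S^2\to\mathbb{CP}^2$ of given degree and energy form a connected complex manifold. We deduce it from the Eells–Wood classification by an elementary argument. Ramification is encoded by one polynomial equation, $p'=\lambda p+aq$. Its solution space is smooth by Euclidean division, and connected because the equation is linear once $(a,\lambda)\in\mathbb C^{2r}$ is fixed.

## 1. Introduction

Let $\mathrm{Harm}$ be the space of harmonic maps from $S^2=\mathbb C\cup\{\infty\}$ to $\mathbb{CP}^2$, with the topology of uniform convergence. Normalize the Fubini–Study metric so that a holomorphic map of degree $k$ has energy $k$. Write $\mathrm{Harm}_{k,E}$ for the harmonic maps of degree $k$ and energy $E$. Write $\mathrm{Hol}_k$ for the holomorphic ($k\ge0$) or antiholomorphic ($k<0$) maps of degree $k$.

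**Theorem** (Crawford [C, Theorem 1.2]). *The path components of $\mathrm{Harm}$ are the sets $\mathrm{Hol}_k$ and the sets $\mathrm{Harm}_{k,E_r}$, where*
$$E_r=3|k|+2r+4,\qquad k\in\mathbb Z,\quad r=0,1,2,\dots$$
*Each $\mathrm{Harm}_{k,E_r}$ is nonempty and can be given the structure of a complex manifold of complex dimension $3|k|+2r+8$.*

All references to [C] are to the arXiv version; I have not compared it with the journal version. It prints the dimension as $3|k|+r+8$, which is incorrect for $r>0$. For example, its own appendix describes $\mathrm{Harm}_{0,6}$ as a principal $\mathrm{PGL}_3(\mathbb C)$-bundle over a complex surface, which has dimension $10$ rather than $9$. The value above agrees with [LW1, LW2].

### Previous work

Guest and Ohnita [GO] conjectured that the harmonic maps $S^2\to\mathbb{CP}^n$ of given degree and energy form a connected space, and reduced this to $n=2$. The classification of Din–Zakrzewski [DZ] and Eells–Wood [EW] leads to the space $H_{d,r}$ of full rational plane curves of degree $d$ and total ramification $r\le d-2$. One must prove that $H_{d,r}$ is smooth and connected, and that the classification is a homeomorphism on it. I know of two treatments.

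Crawford [C] adjoins the ramification polynomial $a$ to the curve $[p_0,p_1,p_2]$. He passes to charts where $p_0$ is prime to $a$ and uses the linear map
$$L:u\mapsto p_0u'-p_0'u \bmod a$$
to describe each chart as a fibre product with a vector bundle over a Stiefel manifold. His homeomorphism comes from a stratification and a properness argument using unique continuation.

Lemaire and Wood [LW1], following Crawford and a suggestion of Guest, prove smoothness for $r\le(d+1)/2$ by showing that $L$ has constant rank. They show that the rank can drop when $(d,r)=(6,4)$, and refer to [C] for the general case. They also prove the further result that the components are smoothly embedded in the space of $C^j$ maps, $j\ge2$.

### What is new

Only the proof is new. We keep Crawford's unknown $a$ and add a second unknown $\lambda$, the common logarithmic derivative of the $p_i$ modulo $a$. We also allow the $p_i$ to have common zeros, and remove such triples only afterwards. This has three effects.

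1. The parameters $(a,\lambda)$ range over a whole affine space, so connectedness takes a few lines (Lemma 2).
2. Smoothness is a single surjectivity statement (Lemma 1). No distinguished component $p_0$, coprimality chart, auxiliary bundle or rank computation is needed, and multiple roots of $a$ need no separate treatment.
3. Cramer's rule gives the passage back to curves (Lemma 3). The homeomorphism then needs neither a stratification nor unique continuation (Lemma 5).

Lemmas 1 and 2 also supply two steps that are incomplete in the arXiv text of [C]. The transversality in its Lemma 3.3 rests on a submersion claim that holds only where $L$ is onto. The connectedness in its Lemma 3.1 is asserted without a separate argument.

## 2. Notation and quoted results

Let $R=\mathbb C[z]$, and let $V_m\subset R$ be the polynomials of degree at most $m$, with $V_{-1}=0$. The degree of a polynomial vector is the largest degree of its components. Dot and cross products are complex bilinear.

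Call $v\in V_m^3$ *primitive* if it has degree exactly $m$ and no zero in $\mathbb C$. The non-primitive vectors correspond to triples of binary forms with a common zero, so they form a proper algebraic subset of $V_m^3$. We use the following observation twice.

**(P)** *If $v,w\in V_m^3$, $v$ is primitive and $w\times v=0$, then $w\in\mathbb Cv$.*

Indeed, $w=cv$ for a rational function $c$, which has no pole in $\mathbb C$ or at $\infty$.

The holomorphic maps of degree $d$ are the maps $f=[p]$ with $p\in V_d^3$ primitive. The map is *full* if the components of $p$ are linearly independent. By the Wronskian criterion, linear independence means that $p,p',p''$ is a basis of $\mathbb C(z)^3$.

For full $f$, the vector $p\times p'$ has degree at most $2d-2$. Write
$$p\times p'=ah,\qquad a\text{ monic},\quad h\text{ without zeros in }\mathbb C. \tag{1}$$
The finite ramification points of $f$ are the roots of $a$, with multiplicity. The multiplicity at $\infty$ is $2d-2-\deg(p\times p')$. Thus the *total ramification* is $r=2d-2-\deg h$. Let $H_{d,r}\subset\mathbb P(V_d^3)$ be the set of full maps of degree $d$ and total ramification $r$.

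The *Gauss transform* $G(f)$ sends $z$ to the Hermitian orthogonal complement of $f(z)$ in the plane $\{v:h(z)\cdot v=0\}$. Explicitly,
$$G(f)=[\,\overline p\times h\,]. \tag{2}$$
This formula holds on all of $S^2$ when $p$ and $h$ are read as binary forms.

Like [C], we start from the following purely set-theoretic classification.

**Eells–Wood theorem** ([EW]; see [LW1, §2] for this form). *$G$ is a bijection from the full holomorphic maps $S^2\to\mathbb{CP}^2$ onto the harmonic maps that are neither holomorphic nor antiholomorphic. If $f\in H_{d,r}$, then $G(f)$ has degree $d-r-2$ and energy $3d-r-2$.*

Besides the implicit function theorem, we use two textbook facts. First, the complement of a proper analytic subset of a connected complex manifold is connected. Second, for smooth vector-valued functions $u$ on $S^2$, in supremum norms,
$$\|du\|\le C\big(\rho^{-1}\|u\|+\rho\|\Delta u\|\big)\qquad(0<\rho\le1). \tag{3}$$
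This is the gradient estimate for Poisson's equation [GT, §3.4], applied on coordinate discs of radius $\rho$.

## 3. The equation $p'=\lambda p+aq$

Fix integers $d,r$ with $0\le r\le d-2$. Let $B\cong\mathbb C^{2r}$ be the space of pairs $(a,\lambda)$ with $a$ monic of degree $r$ and $\lambda\in V_{r-1}$. Define
$$Y=\big\{(a,\lambda,p,q)\in B\times V_d^3\times V_{d-1}^3:\ p'=\lambda p+aq,\ \ p_0,p_1,p_2\text{ linearly independent}\big\}.$$
Here $p$ is not required to be primitive.

**Lemma 1.** *$Y$ is a complex manifold of dimension $3d-r+3$.*

*Proof.* We show that $p'-\lambda p-aq$, as a map to $V_{d+r-1}^3$, is a submersion at each point of $Y$. The dimension is then $2r+3(d+1)+3d-3(d+r)=3d-r+3$.

Fix a point of $Y$ and put $Dv=v'-\lambda v$. For $b\in R$ we have
$$D(bv)=(b'-\lambda b)v+bv'. \tag{4}$$
The differential of our map is
$$(\alpha,\mu,u,w)\mapsto Du-\mu p-\alpha q-aw,\qquad \alpha,\mu\in V_{r-1},\ u\in V_d^3,\ w\in V_{d-1}^3 .$$
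It suffices to prove that the vector space
$$S=D(V_d^3)+Rp+Rq+aR^3$$
is all of $R^3$. Indeed, suppose $t\in V_{d+r-1}^3$ equals $Du-\mu p-\alpha q-aw$, with $u\in V_d^3$ and with $\mu,\alpha,w$ of any degree. Reduce $\mu$ and $\alpha$ modulo $a$, absorbing the change into $w$. Comparing degrees then gives $\deg w\le d-1$.

Let $N=\{v\in R^3:Rv\subset S\}$. This is an $R$-submodule containing $p$, $q$ and $aR^3$.

*Claim. If $p,p',\dots,p^{(m+1)}\in N$, and $v\in R^3$ is a $\mathbb C(z)$-linear combination of $p,\dots,p^{(m)}$, then $Dv\in S$.*

Write $v=\sum_{j\le m}c_jp^{(j)}$, and let $b_j$ be the polynomial part of the rational function $c_j$. Then
$$u=v-\sum b_jp^{(j)}=\sum(c_j-b_j)p^{(j)}$$
is a polynomial vector which is $O(|z|^{d-1})$ at infinity. So $u\in V_d^3$ and $Du\in S$. Each $D(b_jp^{(j)})$ lies in $N$ by (4). This proves the claim.

We apply the claim twice, using
$$p'=\lambda p+aq,\qquad p''=(\lambda p)'+a'q+aq',\qquad p'''=(\lambda p)''+a''q+2a'q'+aq''.$$
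The first two identities give $p',p''\in N$. Since $q=(p'-\lambda p)/a$, the claim with $m=1$ gives $D(bq)\in S$ for every $b\in R$. By (4), $bq'\in S$ for every $b$, so $q'\in N$. The third identity now gives $p'''\in N$. Since $p,p',p''$ is a basis of $\mathbb C(z)^3$, the claim with $m=2$ gives $D(R^3)\subset S$.

Finally, let $t\in R^3$. The linear differential equation $Dg=t$ has an entire solution $g$. By Hermite interpolation, choose $v\in R^3$ such that $(g-v)/a^2$ is entire. Then the polynomial vector $t-Dv=D(g-v)$ is divisible by $a$. Hence $t\in D(R^3)+aR^3\subset S$. ∎

**Lemma 2.** *$Y$ is connected.*

*Proof.* The fibre of $Y\to B$ over $(a,\lambda)$ is the space of linearly independent triples in
$$K=\{u\in V_d:\ u'\equiv\lambda u \bmod a\}.$$
Since $\dim K\ge d+1-r\ge3$, the fibre is nonempty. It is an orbit of $\mathrm{GL}(K)$, so it is connected.

Suppose $Y$ is the disjoint union of closed sets $Y_1$ and $Y_2$. Each is a union of fibres, so their images $B_1$ and $B_2$ partition $B$.

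Each $B_i$ is closed. Given a sequence in $B_i$ converging in $B$, lift it to $Y_i$ using triples $p_n$ that are orthonormal for a fixed Hermitian product on $V_d$. A subsequence of the $p_n$ converges to an orthonormal triple. The corresponding $q_n$ converge too, because division by a monic polynomial of degree $r$ is continuous. The limit lies in $Y$, and hence in $Y_i$.

Since $B$ is connected, one of the $B_i$ is empty. ∎

## 4. The space of curves

We use Cramer's rule in the following form. Lemaire and Wood use it for a similar purpose in [LW1, Lemma 4.2].

**(C)** *Suppose a finite linear system depends holomorphically on a parameter $t$ and has exactly one solution at $t_0$. Then there is a holomorphic function of $t$, defined on a full neighbourhood of $t_0$, which equals the solution whenever a solution exists.*

To see this, solve a square subsystem that is invertible at $t_0$.

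**Lemma 3.** *For $0\le r\le d-2$, the set $H_{d,r}$ is a nonempty connected complex submanifold of $\mathbb P(V_d^3)$ of dimension $3d-r+2$. The map $G:H_{d,r}\to\mathrm{Harm}$ is continuous.*

*Proof.* Put $e=2d-2-r$. For $x\in S^2$, let $H^x$ be the open subset of $H_{d,r}$ consisting of the maps unramified at $x$. Let $U\subset V_d^3\setminus\{0\}$ be the cone over $H^\infty$. It contains
$$p=(1,\ z^{d-1},\ z^d+z^{r+1}),$$
for which $p\times p'$ has degree $2d-2$ and $a=z^r$ in (1).

On $Y$ we have $p\times p'=a(p\times q)$, so $p\times q\in V_e^3$. Let $Y^\circ\subset Y$ be the set where $p\times q$ is primitive in $V_e^3$. Its complement is an analytic subset.

*The projection to $p$ is a bijection $Y^\circ\to U$.* At a point of $Y^\circ$, the vector $p$ has no zeros because $p\times q$ has none. Also $\deg(p\times p')=2d-2$, which forces $\deg p=d$. So $p\in U$, and $p\times p'=a(p\times q)$ is the factorization (1).

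Conversely, let $p\in U$, and take $a$ and $h$ from (1). They have degrees $r$ and $e$. Choose $s\in R^3$ with $s\cdot p=1$. Then
$$(s\cdot p')\,p-p'=s\times(p\times p')=a\,(s\times h).$$
So $p'\equiv\lambda p \bmod a$ when $\lambda$ is the remainder of $s\cdot p'$ modulo $a$. Taking the dot product with $s$ shows that no other $\lambda\in V_{r-1}$ works. The vector $q=(p'-\lambda p)/a$ lies in $V_{d-1}^3$ and satisfies $p\times q=h$. Thus $p$ has exactly one preimage in $Y^\circ$.

In particular $Y^\circ$ is nonempty. By Lemmas 1 and 2 it is a connected manifold of dimension $3d-r+3$.

*The projection is an embedding.* For $p\in U$, we obtain $h$, then $a$, then $(\lambda,q)$ as the unique solutions of three linear systems:

- $h\times(p\times p')=0$, where $h\in V_e^3$ and the coefficient of $z^e$ in $h$ equals that of $z^{2d-2}$ in $p\times p'$ (uniqueness follows from (P));
- $ah=p\times p'$;
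- $\lambda p+aq=p'$.

By (C), the inverse $U\to Y^\circ$ is locally the restriction of a holomorphic map from an open subset of $V_d^3$ to $B\times V_d^3\times V_{d-1}^3$. The projection is therefore an immersion and a homeomorphism onto $U$.

So $U$ is a connected submanifold of $V_d^3$. Hence $H^\infty=U/\mathbb C^*$ is a connected submanifold of $\mathbb P(V_d^3)$ of dimension $3d-r+2$. Since $h$ depends continuously on $p\in U$, formula (2) shows that $G$ is continuous on $H^\infty$.

Rotations of $S^2$ act on $\mathbb P(V_d^3)$ by projective transformations and commute with $G$. So the same conclusions hold for every $H^x$. These sets cover $H_{d,r}$. Any two of them meet, because the finitely many ramification points of a map can be rotated away from two given points. The lemma follows. ∎

## 5. The space of harmonic maps

Identify each point of $\mathbb{CP}^2$ with the orthogonal projection of $\mathbb C^3$ onto that line. Up to scale, this embeds $\mathbb{CP}^2$ isometrically in the Hermitian matrices. For a harmonic map $\varphi$, the Laplacian $\Delta\varphi$ is the trace of the second fundamental form evaluated on $d\varphi$. Hence $|\Delta\varphi|\le C|d\varphi|^2$.

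The next fact is standard; we include a proof.

**Lemma 4.** *On $\mathrm{Harm}$, uniform convergence implies $C^1$ convergence.*

*Proof.* Fix $\varphi_0\in\mathrm{Harm}$, and allow constants to depend on it. Let $\varphi\in\mathrm{Harm}$ satisfy $\varepsilon=\|\varphi-\varphi_0\|\in(0,1]$, and put $M=\|d(\varphi-\varphi_0)\|$. Then $\|\Delta(\varphi-\varphi_0)\|\le C(1+M)^2$. Taking $\rho=\sqrt\varepsilon/(1+M)$ in (3) gives $M\le C'\sqrt\varepsilon\,(1+M)$. Hence $M\to0$ as $\varepsilon\to0$. ∎

**Lemma 5.** *For $0\le r\le d-2$, the map $G$ is a homeomorphism of $H_{d,r}$ onto its image.*

*Proof.* We know that $G$ is injective and continuous. We recover $f=[p]$ from $\varphi=G(f)$ by the usual inverse Gauss transform [EW, BW].

Write $\partial=\partial/\partial z$. The component of $p'$ orthogonal to $p$ is
$$\psi=p'-(\partial\log|p|^2)\,p.$$
It spans the line $\varphi(z)$ at every unramified $z\in\mathbb C$. Differentiating $\varphi\psi=\psi$ and using $\varphi p=0$ gives
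$$(\bar\partial\varphi)\psi=(1-\varphi)\bar\partial\psi=-\frac{|p\times p'|^2}{|p|^4}\,p .$$
So the matrix $A_\varphi=(\bar\partial\varphi)\varphi$ has image exactly $f(z)$ at every unramified $z\in\mathbb C$. By continuity, its image is contained in $f(z)$ for all $z\in\mathbb C$.

Now let $[p_n],[p]\in H_{d,r}$, and suppose $\varphi_n=G([p_n])$ converges to $\varphi=G([p])$. Normalize the $p_n$ to be unit vectors in $V_d^3$, and let $w$ be any limit point of them.

The cross product of $p_n(z)$ with each column of $A_{\varphi_n}(z)$ vanishes, and $A_{\varphi_n}(z)\to A_\varphi(z)$ by Lemma 4. Hence $w(z)\times p(z)=0$ at every $z\in\mathbb C$ where $[p]$ is unramified, and so identically. By (P), $[w]=[p]$. By compactness of the unit sphere, $[p_n]\to[p]$. ∎

**Proof of the Theorem.** The degree is locally constant on $\mathrm{Harm}$. The energy is continuous by Lemma 4 and integer-valued by the Eells–Wood theorem. So each $\mathrm{Harm}_{k,E}$ is open and closed. It remains to list the nonempty ones and to show that they are path connected, with the stated manifold structures.

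Precomposition with $z\mapsto\bar z$ is a homeomorphism $\mathrm{Harm}_{k,E}\cong\mathrm{Harm}_{-k,E}$, so we may assume $k\ge0$.

The maps in $\mathrm{Hol}_k$ have energy $k$. This set is a continuous image of the set of primitive vectors in $V_k^3$, so it is nonempty and path connected.

By the Eells–Wood theorem, the other harmonic maps of degree $k$ form the sets $G(H_{d,r})$ with $r\ge0$ and $d=k+r+2$. The energy on $G(H_{d,r})$ is
$$3d-r-2=3k+2r+4=E_r.$$
These values are distinct and exceed $k$. Therefore $\mathrm{Harm}_{k,k}=\mathrm{Hol}_k$ and $\mathrm{Harm}_{k,E_r}=G(H_{k+r+2,r})$, and no other energy occurs.

Since $r\le d-2$, Lemmas 3 and 5 apply. They show that $\mathrm{Harm}_{k,E_r}$ is homeomorphic to a nonempty connected complex manifold of dimension
$$3d-r+2=3k+2r+8.$$
In particular it is path connected. ∎

## References

[BW] F. E. Burstall and J. C. Wood, *The construction of harmonic maps into complex Grassmannians*, J. Differential Geom. 23 (1986), 255–297.

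[C] T. A. Crawford, *The space of harmonic maps from the 2-sphere to the complex projective plane*, arXiv:dg-ga/9512004; Canad. Math. Bull. 40 (1997), 285–295.

[DZ] A. M. Din and W. J. Zakrzewski, *General classical solutions in the $\mathbb{CP}^{n-1}$ model*, Nuclear Phys. B 174 (1980), 397–406.

[EW] J. Eells and J. C. Wood, *Harmonic maps from surfaces to complex projective spaces*, Adv. Math. 49 (1983), 217–263.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[GO] M. A. Guest and Y. Ohnita, *Group actions and deformations for harmonic maps*, J. Math. Soc. Japan 45 (1993), 671–704.

[LW1] L. Lemaire and J. C. Wood, *On the space of harmonic 2-spheres in $\mathbb{CP}^2$*, Internat. J. Math. 7 (1996), 211–225; arXiv:dg-ga/9510003.

[LW2] L. Lemaire and J. C. Wood, *Jacobi fields along harmonic 2-spheres in $\mathbb{CP}^2$ are integrable*, J. London Math. Soc. (2) 66 (2002), 468–486; arXiv:math/0104220.
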